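\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\depth}{d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rss}{^{\mathrm{rss}}}
\newcommand{\Pint}{\operatorname{pv}\!\int_k}
\newcommand{\muhat}{\hat\mu^G_{X^*}}

\title[Orbital integrals via Gaussian integrals]
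{Fourier transforms of semisimple orbital integrals on
$\mathfrak{sl}_2$, via Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50, 22E35}
\keywords{$p$-adic group, orbital integral, Gaussian integral}

\begin{document}

\begin{abstract}
Explicit character formul\ae\ for $\SL_2$ over a $p$-adic field of odd
residual characteristic depend on the Fourier transforms of semisimple
orbital integrals on its Lie algebra. Spice computed these, one type of
torus at a time, from the theory of $p$-adic Bessel functions. We give
a short, self-contained proof of his formul\ae, including those on the
`bad shell', and correct one of them in the split case. By exchanging
one Gaussian integral for another, we reduce the problem to a single
integral over a Cartan subalgebra, which orthogonality of characters
evaluates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
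\tableofcontents

\section{Introduction}

\subsection{History}

Near the identity, many characters of a reductive $p$-adic group $G$
are multiples of the Fourier transform $\muhat$ of a semisimple orbital
integral. Waldspurger described such transforms sufficiently far from
zero \cite[Proposition VIII.1]{Wal}, but their values everywhere are
seldom known.

For $\SL_2$ one can say more. Everling \cite{Ev} wrote the Fourier
transform of a regular orbital integral as an integral of regular
orbital integrals with explicit coefficients, and applied this to
endoscopic transfer. DeBacker and Sally treated the nilpotent orbits
\cite[Appendix A]{DS}. Spice \cite{Spi} then gave closed formul\ae\ for
$\muhat(Y)$, with exact ranges of validity, for all regular semisimple
$X^*$ and $Y$. They are an input to the proof in \cite{ADSS} of the
Sally--Shalika character formul\ae.

Spice expands $\muhat(Y)$ in four Bessel functions. To evaluate these,
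he uses the theorems of Sally and Taibleson on Bessel and
$\Gamma$-functions \cite{ST}, a stationary-phase calculation based on
the Cayley map, and identities for Kloosterman sums and their quadratic
twists. The four terms are then recombined according to the tori
containing $X^*$ and $Y$, a parity condition on their depths, and the
quadratic character of $-1$.

On the group there is an older formula of a different kind. Gelfand and
Graev wrote the stable character attached to a character of an elliptic
torus as an integral over that torus against the kernel $\sgn(w)/|w|$,
where $w$ is a difference of traces \cite[Chapter 2]{GGPS}. For recent
accounts, see \cite[\S9]{Sak} and \cite[\S4]{LuN}.

Our proof rests on a Lie-algebra counterpart of their formula, valid
for a single rational orbit. In the notation introduced below, and with
truncations suppressed, it reads
\[
\muhat(Y)=|\theta|^{1/2}\gamma(s)\int_{\ft}\Phi(\langle X^*,Z\rangle)
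 \int_{sN}\Phi\bigl(\beta x(Y^2-Z^2)\bigr)\,dx\,dZ.
\]
It is proved by completing a square twice. Since the phase
$\langle X^*,Z\rangle$ is linear in $Z$, none of the tools listed above
is needed to evaluate it, and neither is the classification of tori.
The arithmetic that we quote consists of Hensel's lemma, the norm
groups of quadratic extensions, and the basic properties of the
quadratic Gauss sum.

\subsection{Outline of the paper}

Notation and measures are fixed in
\S\S\ref{sec:notn}--\ref{sec:orbital}. In \S\ref{sec:roots} we compute
a Gaussian integral, and recognise the fourth root of unity of
\cite{Spi} as a quotient of two such integrals. In \S\ref{sec:mock} we
define a truncated version $M_\fa(Y)$ of the integral above, and in
\S\ref{sec:values} we evaluate it far from zero, on the bad shell, and
close to zero.

In \S\ref{sec:formula} we identify $M_\fa$ with $\muhat$ and deduce the
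main result, Theorem \ref{thm:main}. It comprises the final theorem of
\cite[\S11]{Spi} and the two theorems of \cite[\S10.2]{Spi} on the bad
shell. For split $X^*$ and $Y$ close to zero, the statement in
\cite{Spi} needs a correction; see Remark \ref{rem:split}.

\subsection{Acknowledgements}

The formul\ae\ to be proved, and our terminology, are Spice's. So are
the co-ordinates on the orbit and the Gaussian integration in
Proposition \ref{prop:formula} (see \cite[\S8]{Spi}). The shape of our
integral was suggested by the Gelfand--Graev formula. The value
\eqref{eq:H} is classical \cite[Lemma 1.3.2]{Sha}; Lemma
\ref{lem:ratio} is an instance of Weil's relation between his index and
the Hilbert symbol \cite{Weil}; and Lemma \ref{lem:kernel} amounts to a
special value of a $\Gamma$-function of \cite{ST}. Undoing a Gaussian
integration, as in Proposition \ref{prop:exchange}, is a familiar way
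to evaluate Sali\'e sums. We prove each of these facts in the form in
which we use it.

\section{Notation}
\label{sec:notn}

Let $k$ be a non-Archimedean local field, of any characteristic, whose
residue field $R/\fp$ has odd order $q$. Write $\ord$ for the
normalised valuation, and extend $|x|=q^{-\ord(x)}$ to an algebraic
closure of $k$. The Haar measure on $k$ gives $R$ measure $1$. An
\emph{ideal} is a set $\fp^n$ with $n\in\mathbb Z$, and $\Pint$ denotes
the limit of $\int_\fb$ as the ideal $\fb$ increases to $k$.

By Hensel's lemma, if $z_0\in k^\times$ and $\fb\subseteq z_0\fp$ is an
ideal, then
\begin{equation}
\label{eq:hensel}
\text{$z\mapsto z^2$ is a bijection $z_0+\fb\to z_0^2+z_0\fb$ that
scales measure by $|z_0|$.}
\end{equation}
In particular, $1+\fp$ consists of squares.

\begin{notn}
Let $\epsilon$ be a non-square unit and $\varpi$ any uniformiser. Fix
$\theta\in\{1,\epsilon,\varpi\}$. The three cases are called
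\emph{split}, \emph{unramified} and \emph{ramified}; the last two are
\emph{elliptic}. Let $N$ be the group of non-zero values of
$a^2-b^2\theta$, and $\sgn_\theta$ the character of $k^\times$ with
kernel $N$.
\end{notn}

Thus $\sgn_1=1$ and $\sgn_\epsilon(x)=(-1)^{\ord(x)}$. The character
$\sgn_\varpi$ is trivial at $-\varpi$, and is the quadratic residue
character on $R^\times$.

\section{Tori and orbital integrals}
\label{sec:orbital}

Put $G=\SL_2(k)$ and $\fg=\mathfrak{sl}_2(k)$, and identify $\fg^*$
with $\fg$ by $\langle X,Y\rangle=\operatorname{tr}(XY)$. The square of
$Y\in\fg$ is a scalar, which we regard as an element of $k$. It is
non-zero exactly on the set $\fg\rss$ of regular semisimple elements.
The discriminant and depth of $Y$ are $D_\fg(Y)=4Y^2$ and
$\depth(Y)=\frac12\ord(Y^2)$.

\begin{notn}
Fix a non-trivial additive character $\Phi$ of $k$ and an element
$\beta\in k^\times$. Put
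\[
\sqrt\theta=\begin{pmatrix}0&1\\ \theta&0\end{pmatrix},\qquad
\ft=k\sqrt\theta,\qquad X^*=\beta\sqrt\theta,\qquad T=C_G(X^*),
\]
and $W(G,T)=N_G(T)/T$. Put $\psi(x)=\Phi(\beta x)$. Let $h$ be the
integer such that $\psi$ is trivial on $\fp^{h+1}$ but not on $\fp^h$,
and put $\kappa=q^{-(h+1)}$.
\end{notn}

For an ideal $\fa$, put $\fa^\perp=\fp^{h+1}\fa^{-1}$. Orthogonality of
characters gives
\begin{equation}
\label{eq:orth}
\int_\fa\psi(xw)\,dx=
\begin{cases}\meas(\fa),&w\in\fa^\perp\\0,&w\notin\fa^\perp,\end{cases}
\qquad\text{and}\qquad \meas(\fa)\meas(\fa^\perp)=\kappa.
\end{equation}

\begin{notn}
Put
\[
\chi(z)=\Phi(\langle X^*,z\sqrt\theta\rangle)=\psi(2\theta z),\qquad
L=\theta^{-1}\fp^h,\qquad \lambda=\meas(L)=q^{-h}|\theta|^{-1}.
\]
\end{notn}

The character $\chi$ is trivial on $\fp L$ but not on $L$. With
$r=h-\frac12\ord(\theta)$, the lattices $\ft_r$ and $\ft_{r+}$ of
elements of $\ft$ of depth $\ge r$ and $>r$ are $L\sqrt\theta$ and
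$\fp L\sqrt\theta$. Hence the depth of $X^*$, as an element of the dual
Lie algebra, is $\depth(X^*)=-r$.

\begin{defn}
Given an invariant measure $d\dot g$ on $G/T$, the Fourier transform of
the orbital integral of $X^*$ is the invariant distribution
\[
\muhat(f)=\int_{G/T}\hat f(\Ad^*(g)X^*)\,d\dot g,\quad\text{where}\quad
\hat f(X)=\int_\fg f(Y)\Phi(\langle X,Y\rangle)\,dY,
\]
for $f\in C_c^\infty(\fg)$. As in \cite[\S11]{Spi}, we give the image
of $\SL_2(R)$ in $G/T$ the measure
\begin{equation}
\label{eq:measure}
q^{-1}(q+1),\qquad q^{-1}(q-1),\qquad\text{or}\qquad
\tfrac12q^{-2}(q^2-1),
\end{equation}
according as $\theta$ is $1$, $\epsilon$, or $\varpi$.
\end{defn}

\begin{rem}
Our choice of $X^*$, which is also that of \cite{Spi}, loses no
generality. Since $\varpi$ is arbitrary, every regular semisimple
element of $\fg^*$ is $\Ad^*(g)X^*$ for some such $X^*$ and some
$g\in\GL_2(k)$. For the transported measure, its transform is
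$\muhat\circ\Ad(g)^{-1}$.
\end{rem}

\begin{lemma}
\label{lem:orbit}
For $x\in k^\times$ and $t\in k$, the matrix
\[
A(x,t)=\begin{pmatrix}t&x\\(\theta-t^2)/x&-t\end{pmatrix}
\]
is $G$-conjugate to $\sqrt\theta$ if and only if $x\in N$. Moreover,
\[
\muhat(f)=\int_N\int_k\hat f(\beta A(x,t))\,dt\,\frac{dx}{|x|},
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
If $g\in G$ has top row $(a,b)$, then $\Ad(g)\sqrt\theta$ has
upper-right entry $a^2-b^2\theta$. Conjugation by
$\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ carries
$A(x,t)$ to $A(x,t-ux)$. This proves the first claim.

The quadric $X^2=\theta$ is smooth and closed in $\fg$. The quotient of
the volume form on $\fg$ by $d(X^2)$ defines an invariant Radon measure
on it. The locus where the upper-right entry vanishes is null, and on
the rest the measure is $|x|^{-1}dx\,dt$.

It remains to check \eqref{eq:measure}. The points of the quadric
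congruent to $\sqrt\theta$ modulo $\fp$ are the $A(x,t)$ with
$x\in1+\fp$ and $t\in\fp$. They form a set of measure $q^{-2}$, and
they are conjugate to $\sqrt\theta$ by lower-triangular elements of
$\SL_2(R)$. So the $\SL_2(R)$-orbit of $\sqrt\theta$ has measure
$q^{-2}\cdot q(q^2-1)/m$, where $m$ is the order of the centraliser in
$\SL_2(R/\fp)$ of the reduction of $\sqrt\theta$. This is the number of
solutions of $a^2-b^2\theta=1$ in $R/\fp$, namely $q-1$, $q+1$, or
$2q$.
\end{proof}

Every element of $\fg\rss$ has a $G$-conjugate with non-zero
upper-right entry, so it is enough to evaluate $\muhat$ at the
following elements.

\begin{notn}
\label{notn:Y}
Let $Y=\left(\begin{smallmatrix}a&s\\b&-a\end{smallmatrix}\right)$ and
$y=Y^2=a^2+sb$, where $s\ne0$ and $y\ne0$. Put
$\cZ=\{z\in k:\theta z^2=y\}$.
\end{notn}

The stable conjugates of $Y$ in $\ft$ are the $z\sqrt\theta$ with
$z\in\cZ$. By Lemma \ref{lem:orbit}, applied to $z^{-1}Y$,
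\begin{equation}
\label{eq:conj}
\text{$z\sqrt\theta$ is $G$-conjugate to $Y$}
\iff z\in\cZ\cap sN.
\end{equation}

\section{Roots of unity and other constants}
\label{sec:roots}

Let
$G_\varpi=q^{-1/2}\sum_{u\in R/\fp}\psi((-\varpi)^hu^2)$
be the normalised quadratic Gauss sum. We recall from
\cite[Chapter 5]{LN} that $G_\varpi^2=\sgn_\varpi(-1)$ and that, for
$b\in R^\times$,
\begin{equation}
\label{eq:gauss}
\sum_{u\in R/\fp}\psi((-\varpi)^hbu^2)
=\sum_{u\in(R/\fp)^\times}\sgn_\varpi(u)\psi((-\varpi)^hbu)
=q^{1/2}\sgn_\varpi(b)G_\varpi.
\end{equation}

\begin{defn}
\label{defn:const}
Define $\gamma(x)$, for $x\in k^\times$, and the constants $c_\theta$
and $c_0(X^*)=-q^{-2}(q+1)c_\theta$, by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\theta&1&\epsilon&\varpi\\ \hline
\gamma(x)&1&(-1)^{h+1}\sgn_\epsilon(x)&\sgn_\varpi(-x)G_\varpi\\
c_\theta&0&q/(q+1)&1/2\\
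c_0(X^*)&0&-q^{-1}&-\tfrac12q^{-2}(q+1)
\end{array}
\]
Following \cite[\S6]{Spi}, put $\gamma_\Phi(X^*,Y)=\gamma(s)$ if
$y/\theta$ is a square; put $\gamma_\Phi(X^*,Y)=1$ if $X^*$ is elliptic
and $y$ is a square; and put $\gamma_\Phi(X^*,Y)=0$ otherwise.
\end{defn}

\begin{lemma}
\label{lem:gaussian}
For $a\in k^\times$ and $b\in k$, we have
$\Pint\psi(az^2+2bz)\,dz=\cH(a)\psi(-b^2/a)$, where
\begin{equation}
\label{eq:H}
\cH(a)=(\kappa/|a|)^{1/2}\cdot
\begin{cases}
1,&\text{$h-\ord(a)$ odd}\\
\sgn_\varpi(a)G_\varpi,&\text{$h-\ord(a)$ even.}
\end{cases}
\end{equation}
The integral over any ideal has absolute value at most
$(\kappa/|a|)^{1/2}$.
\end{lemma}

\begin{proof}
Completing the square reduces the first claim to $b=0$. By
\eqref{eq:hensel} and \eqref{eq:orth}, each coset $z_0(1+\fp)$ with
$\ord(az_0^2)<h$ contributes $0$. This leaves the integral over
$\{z:az^2\in\fp^h\}$. If $h-\ord(a)$ is odd, then this ideal has
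measure $(\kappa/|a|)^{1/2}$ and the integrand is $1$ on it. If
$h-\ord(a)=2j$, then the integral is
$q^{-j-1}\sum_{u\in R/\fp}\psi(a\varpi^{2j}u^2)$, and \eqref{eq:gauss}
applies.

For the bound, write the two variables in
$\bigl|\int_\fb\psi(az^2+2bz)\,dz\bigr|^2$ as $z+u$ and $z$. This shows
that it is at most
$\int_\fb\bigl|\int_\fb\psi(2auz)\,dz\bigr|\,du
\le\meas(\fb)\meas(a^{-1}\fb^\perp)=\kappa/|a|$.
\end{proof}

\begin{lemma}
\label{lem:ratio}
For $x\in k^\times$, we have
$\sgn_\theta(sx)\cH(-x)=|\theta|^{1/2}\gamma(s)\cH(-\theta x)$.
\end{lemma}

\begin{proof}
Since $\gamma(x)=\sgn_\theta(sx)\gamma(s)$, we must show that
$|\theta|^{-1/2}\cH(-x)/\cH(-\theta x)=\gamma(x)$. This is trivial for
$\theta=1$. According as $h-\ord(x)$ is even or odd, \eqref{eq:H} shows
that the quotient is $-1$ or $1$ for $\theta=\epsilon$, and is
$\sgn_\varpi(-x)G_\varpi$ or $\sgn_\varpi(x)G_\varpi^{-1}$ for
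$\theta=\varpi$. The last two values agree, since
$G_\varpi^2=\sgn_\varpi(-1)$.
\end{proof}

\section{A mock-Fourier transform}
\label{sec:mock}

\begin{defn}
For an ideal $\fa$, put
\[
\cK(w)=|\theta|^{1/2}\gamma(s)\int_{sN\cap\fa}\psi(xw)\,dx
\qquad\text{and}\qquad
M_\fa(Y)=\Pint\chi(z)\,\cK(y-\theta z^2)\,dz.
\]
\end{defn}

The next result shows that the limit exists, and is the key to the
argument. Its right-hand side is what integration over the orbit will
produce.

\begin{prop}
\label{prop:exchange}
$\displaystyle M_\fa(Y)=\int_{sN\cap\fa}\cH(-x)\psi(xy+\theta/x)\,dx$.
\end{prop}

\begin{proof}
Let $S\subseteq\fa$ be measurable, $u\in k^\times$, and $v\in k$. Since
$|x|^{-1/2}$ is integrable on $\fa$, Fubini's theorem, Lemma
\ref{lem:gaussian}, and dominated convergence give
\begin{equation}
\label{eq:swap}
\Pint\psi(2vz)\int_S\psi\bigl(x(y-uz^2)\bigr)\,dx\,dz
=\int_S\cH(-ux)\,\psi\Bigl(xy+\frac{v^2}{ux}\Bigr)\,dx.
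\end{equation}
Take $u=v=\theta$ and $S=sN\cap\fa$, and apply Lemma \ref{lem:ratio}.
\end{proof}

Away from $0$, the function $\cK$ is the Gelfand--Graev kernel.

\begin{lemma}
\label{lem:kernel}
If $w\fa\supseteq\fp^h$, then
$\cK(w)=\kappa c_\theta\sgn_\theta(w)/|w|$.
\end{lemma}

\begin{proof}
Replace $x$ by $x/w$. The set $swN$ is a union of cosets $x(1+\fp)$,
and those with $\ord(x)<h$ contribute $0$. Thus
\[
\cK(w)=|\theta|^{1/2}\gamma(s)|w|^{-1}I,\qquad\text{where}\quad
I=\int_{swN\cap\fp^h}\psi(x)\,dx.
\]
We use repeatedly that $\int_{\fp^h}\psi=0$. If $\theta=1$, then $I=0$.

If $\theta=\epsilon$ and $\ord(sw)\equiv h+1\pmod 2$, then $\psi=1$ on
the domain, whose measure is $\kappa q/(q+1)$. The other parity gives
the complementary domain, hence the opposite value. So
$I=\kappa c_\theta\gamma(sw)$.

If $\theta=\varpi$, then
$I=\frac12\int_{\fp^h}\sgn_\varpi(swx)\psi(x)\,dx$. Only the shell
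$\ord(x)=h$ contributes, so
$I=\frac12\kappa q^{1/2}\sgn_\varpi(sw)G_\varpi$ by \eqref{eq:gauss}.

In each case,
$|\theta|^{1/2}\gamma(s)I=\kappa c_\theta\sgn_\theta(w)$.
\end{proof}

\section{Split, unramified, and ramified orbital integrals}
\label{sec:values}

In this section we take $\fa$ so large that
\begin{equation}
\label{eq:large}
\meas(\fa)>\max\{\lambda^{-1},\kappa|y|^{-1}\}.
\end{equation}
Let $\zeta$ be a square root of $y/\theta$ in an algebraic closure of
$k$, and put
\[
w(z)=y-\theta z^2=-\theta(z-\zeta)(z+\zeta).
\]
Then $\depth(X^*)+\depth(Y)$ is negative, zero, or positive according
as $|\zeta|>\lambda$, $|\zeta|=\lambda$, or $|\zeta|<\lambda$. If
$\zeta\in k$, then $\cZ=\{\pm\zeta\}$. Otherwise $\cZ$ is empty, and
\begin{equation}
\label{eq:dist}
|z\pm\zeta|=\max\{|z|,|\zeta|\}\qquad(z\in k,\ \zeta\notin k),
\end{equation}
because $z\pm\zeta$ are conjugate over $k$, with sum $2z$ and
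difference $2\zeta$.

We shall cut the integral defining $M_\fa(Y)$ into cosets of $L$ or of
$\fp L$. One lemma handles the cosets away from the roots of $w$, and
another those that contain a root.

\begin{lemma}
\label{lem:away}
Let $z\in k$. If both $|z\pm\zeta|\ge\lambda$, then $\cK\circ w$ is
constant on $z+\fp L$, with value
$\kappa c_\theta\sgn_\theta(w(z))/|w(z)|$. If both
$|z\pm\zeta|>\lambda$, then $z+L$ contributes $0$ to $M_\fa(Y)$.
\end{lemma}

\begin{proof}
We have $|w(z)|\meas(\fa)\ge|\theta|\lambda=q^{-h}$, so Lemma
\ref{lem:kernel} applies. The factorisation of $w$ shows that it is
constant modulo $1+\fp$ on $z+\fp L$, and, in the second case, on
$z+L$. Finally, $\chi$ has integral $0$ over $z+L$.
\end{proof}

\begin{lemma}
\label{lem:root}
Suppose that $z_0\in\cZ$, $i\in\{0,1\}$, and $|z_0|>q^{-i}\lambda$.
Then $z_0+\fp^iL$ contributes
\[
\kappa|y|^{-1/2}\gamma(s)\,\rho\,\chi(z_0)
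\]
to $M_\fa(Y)$, where $\rho$ is the proportion of the ball
$B=z_0^{-1}(1+\fp^{1-i})$ that lies in $sN$.
\end{lemma}

\begin{proof}
Since $\fp^iL\subseteq z_0\fp$, \eqref{eq:hensel} shows that $w$ maps
$z_0+\fp^iL$ bijectively onto $z_0\fp^{h+i}$, scaling measure by
$|\theta z_0|=|\theta y|^{1/2}$. On this coset
$\chi(z)=\chi(z_0)\psi(-w(z)/z_0)$, because
\[
2\theta(z-z_0)+w(z)/z_0=-\theta(z-z_0)^2/z_0\in\theta\fp L=\fp^{h+1}.
\]
The contribution is therefore
\[
|y|^{-1/2}\gamma(s)\chi(z_0)\int_{sN\cap\fa}\int_{z_0\fp^{h+i}}
\psi\bigl((x-z_0^{-1})w\bigr)\,dw\,dx.
\]
By \eqref{eq:orth}, the inner integral is $\kappa/\meas(B)$ for
$x\in B$, and $0$ otherwise. Since $|z_0|\ge\lambda$, we have
$B\subseteq\fa$ by \eqref{eq:large}.
\end{proof}

\subsection{Far from zero}

\begin{thm}
\label{thm:far}
If $\depth(X^*)+\depth(Y)<0$, then
\begin{equation}
\label{eq:far}
M_\fa(Y)=\kappa|y|^{-1/2}\gamma(s)\sum_{z\in\cZ\cap sN}\chi(z).
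\end{equation}
\end{thm}

\begin{proof}
Here $|\zeta|>\lambda$. By \eqref{eq:dist} and Lemma \ref{lem:away},
only the cosets $z+L$ with $z\in\cZ$ contribute, and these are
distinct. Apply Lemma \ref{lem:root} with $i=0$. Since
$1+\fp\subseteq N$, we have $\rho=1$ if $z\in sN$, and $\rho=0$
otherwise.
\end{proof}

\subsection{The bad shell}

Write $\sum'$ for a sum over representatives $z$ of those cosets in
$L/\fp L$ that do not meet $\cZ$.

\begin{thm}
\label{thm:shell}
Suppose that $\depth(X^*)+\depth(Y)=0$. If $X^*$ is split or
unramified, then \eqref{eq:far} holds. If $X^*$ is ramified, then
\[
M_\fa(Y)=\tfrac12\kappa|y|^{-1/2}\Bigl(\gamma(s)\sum_{z\in\cZ}\chi(z)
+q^{-1/2}\sideset{}{'}\sum_z\chi(z)\sgn_\varpi(y-\varpi z^2)\Bigr).
\]
\end{thm}

\begin{proof}
Here $\lambda=|\zeta|=|y/\theta|^{1/2}$. By Lemma \ref{lem:away}, only
$L$ contributes. Cut it into cosets of $\fp L$, each of measure
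$\lambda/q$. On those that miss $\cZ$ we have $|z\pm\zeta|=\lambda$,
and so $|w(z)|=|y|$. Each of the others contains just one root. Lemma
\ref{lem:away}, and Lemma \ref{lem:root} with $i=1$, give
\[
M_\fa(Y)=\kappa|y|^{-1/2}\Bigl(\gamma(s)\rho\sum_{z\in\cZ}\chi(z)
+\frac{c_\theta}{q|\theta|^{1/2}}
\sideset{}{'}\sum_z\chi(z)\sgn_\theta(w(z))\Bigr),
\]
where $\rho$ is the proportion of the ideal $L^{-1}$ that lies in $sN$.
If $\theta=1$, then $\rho=1$ and $c_\theta=0$. If $\theta=\varpi$, then
$\rho=c_\theta=\frac12$. This settles those two cases.

If $\theta=\epsilon$, then $\ord(w(z))=2h$ in the second sum, so all
the signs are $1$. Since $\chi$ sums to $0$ over $L/\fp L$, the
expression in brackets is
\[
\Bigl(\gamma(s)\rho-\frac1{q+1}\Bigr)\sum_{z\in\cZ}\chi(z).
\]
If $\ord(s)\equiv h\pmod2$, then $\cZ\subseteq sN$, $\gamma(s)=-1$, and
$\rho=q/(q+1)$, so the coefficient is $\gamma(s)$. Otherwise
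$\cZ\cap sN=\emptyset$, $\gamma(s)=1$, and $\rho=1/(q+1)$, so the
coefficient is $0$.
\end{proof}

\subsection{Close to zero}

Put $\delta(u)=1$ if $u\in(k^\times)^2$, and $\delta(u)=0$ otherwise.

\begin{thm}
\label{thm:close}
If $\depth(X^*)+\depth(Y)>0$, then
\[
M_\fa(Y)=c_0(X^*)+\kappa|y|^{-1/2}
\bigl(\delta(y)+\gamma(s)\delta(y/\theta)\bigr).
\]
\end{thm}

\begin{proof}
Here $|\zeta|<\lambda$. We write $\chi=(\chi-1)+1$ in the definition of
$M_\fa(Y)$.

The function $\chi-1$ vanishes unless $|z|\ge\lambda$, and then
$w(z)\in-\theta z^2(1+\fp)\subseteq N$. By Lemma \ref{lem:away}, its
contribution is
\[
\frac{\kappa c_\theta}{|\theta|}
\int_{|z|\ge\lambda}\frac{\chi(z)-1}{|z|^2}\,dz
=\frac{\kappa c_\theta}{|\theta|}
\Bigl(-\frac1{q\lambda}-\frac1\lambda\Bigr)
=c_0(X^*).
\]
We have used that $\chi$ has integral $-\lambda/q$ over the shell
$|z|=\lambda$, and $0$ over every larger shell.

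By \eqref{eq:swap} with $v=0$, and Lemma \ref{lem:ratio}, the
contribution of $1$ is $\int_{sN\cap\fa}\cH(-x)\psi(xy)\,dx$. The
characteristic function of $sN$ is $\frac12(1+\sgn_\theta(sx))$. So, by
Lemma \ref{lem:ratio} again, this contribution is
\[
\tfrac12\bigl(J(1)+|\theta|^{1/2}\gamma(s)J(\theta)\bigr),
\qquad\text{where}\quad J(u)=\int_\fa\cH(-ux)\psi(xy)\,dx.
\]
By \eqref{eq:swap} with $S=\fa$ and $v=0$, and \eqref{eq:orth},
\[
J(u)=\meas(\fa)\meas\{z\in k:uz^2\in y+\fa^\perp\}.
\]
Now $\fa^\perp\subseteq y\fp$ by \eqref{eq:large}. By
\eqref{eq:hensel}, the set on the right is empty unless $y/u$ is a
square, when it consists of two balls of measure
$|uy|^{-1/2}\meas(\fa^\perp)$. Thus
$J(u)=2\kappa|uy|^{-1/2}\delta(y/u)$, which gives the result.
\end{proof}

\section{An integral formula}
\label{sec:formula}

Let $U\subseteq\fg\rss$ be the open set of elements $Y$ as in Notation
\ref{notn:Y}. The formul\ae\ of \S\ref{sec:values} show that $M_\fa(Y)$
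has the same value $M(Y)$ for all $\fa$ satisfying \eqref{eq:large},
and that $M$ is locally constant on $U$.

\begin{prop}
\label{prop:formula}
On $\fg\rss$, the distribution $\muhat$ is represented by a locally
constant, $G$-invariant function, which equals $M$ on $U$.
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(U)$. For $Y$ as in Notation \ref{notn:Y},
\[
\Phi(\langle\beta A(x,t),Y\rangle)
=\psi\bigl(-(s/x)t^2+2at+xb+s\theta/x\bigr).
\]
For fixed $x$, Lemma \ref{lem:gaussian} and dominated convergence give
\[
\int_k\hat f(\beta A(x,t))\,dt
=\int_Uf(Y)\,\cH(-s/x)\,\psi(xy/s+s\theta/x)\,dY.
\]
Integrate this over $N\cap\fa$ against $|x|^{-1}dx$. On the right we
may interchange the integrals, since $|x|^{-1/2}$ is integrable on
$\fa$. Replace $x$ by $sx$, and note that $\cH(-1/x)=|x|\cH(-x)$ by
\eqref{eq:H}. Proposition \ref{prop:exchange} then gives
\[
\int_{N\cap\fa}\int_k\hat f(\beta A(x,t))\,dt\,\frac{dx}{|x|}
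=\int_Uf(Y)M_{s^{-1}\fa}(Y)\,dY.
\]
As $\fa$ increases, the left-hand side tends to $\muhat(f)$ by Lemma
\ref{lem:orbit}. On the support of $f$, both $|s|$ and $|y|$ take only
finitely many values, so the right-hand side eventually equals
$\int_Uf(Y)M(Y)\,dY$. Since $\muhat$ is invariant and the
$G$-conjugates of $U$ cover $\fg\rss$, the result follows.
\end{proof}

We denote the representing function also by $\muhat$, and collect its
values.

\begin{thm}
\label{thm:main}
Let $Y\in\fg\rss$, replaced if necessary by a $G$-conjugate as in
Notation \ref{notn:Y}. Let $\gamma_\Phi(X^*,Y)$ and $c_0(X^*)$ be as in
Definition \ref{defn:const}.
\begin{enumerate}
\item
Suppose that $\depth(X^*)+\depth(Y)<0$, or that
$\depth(X^*)+\depth(Y)=0$ and $X^*$ is split or unramified. If
$Y\in\ft$, then
\[
\muhat(Y)=q^{-(h+1)}|D_\fg(Y)|^{-1/2}\gamma_\Phi(X^*,Y)
\sum_{\sigma\in W(G,T)}\Phi(\langle\Ad^*(\sigma)X^*,Y\rangle).
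\]
If no $G$-conjugate of $Y$ lies in $\ft$, then $\muhat(Y)=0$.
\item
If $\depth(X^*)+\depth(Y)=0$ and $X^*$ is ramified, then
\begin{multline*}
\muhat(Y)=\tfrac12q^{-(h+1)}|D_\fg(Y)|^{-1/2}
\Bigl(\gamma_\Phi(X^*,Y)\sum_{\widetilde Y}
\Phi(\langle X^*,\widetilde Y\rangle)\\
+q^{-1/2}\sum_Z\Phi(\langle X^*,Z\rangle)\sgn_\varpi(Y^2-Z^2)\Bigr).
\end{multline*}
Here $\widetilde Y$ runs over the stable conjugates of $Y$ in $\ft$, of
which there are two or none, and $Z$ runs over representatives of the
cosets in $\ft_r/\ft_{r+}$ that contain no $\widetilde Y$.
\item
If $\depth(X^*)+\depth(Y)>0$, then
\[
\muhat(Y)=c_0(X^*)+e\,q^{-(h+1)}|D_\fg(Y)|^{-1/2}\gamma_\Phi(X^*,Y),
\]
where $e=1$ if $X^*$ is elliptic and $e=2$ if $X^*$ is split.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:formula} with Theorems \ref{thm:far},
\ref{thm:shell}, and \ref{thm:close}, noting that $|D_\fg(Y)|=|y|$. By
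\eqref{eq:conj}, the sum in \eqref{eq:far} runs over the $G$-conjugates
of $Y$ in $\ft$. When $Y\in\ft$, the group $W(G,T)$ permutes these
simply transitively, since each of them has centraliser $T$. In (3), we
have $\delta(y)+\gamma(s)\delta(y/\theta)=e\,\gamma_\Phi(X^*,Y)$ by
Definition \ref{defn:const}.
\end{proof}

\begin{rem}
\label{rem:split}
Theorem \ref{thm:main} agrees with the arXiv version of \cite{Spi},
except in (3) for split $X^*$. There are two differences in that case.

First, the factor $e=2$ appears in \cite[\S9.2]{Spi}, but is missing
from the summary in \cite[\S11]{Spi}.

Second, \cite{Spi} has $c_0(X^*)=-2q^{-1}$ where we have $0$. One can
see independently that the constant must vanish. A split orbital
integral is an average, over $\SL_2(R)$, of integrals over a translate
of the nilradical of a Borel subalgebra. Its Fourier transform is
therefore supported on the union of the Borel subalgebras, and so
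vanishes at every elliptic $Y$. Spice's own method also gives $0$: the
four constants $Q_3(q^{-1/2})$, $Q_3(-q^{-1/2})$, $q^{-1}$, $q^{-1}$
computed in \cite[\S8.2]{Spi}, where $Q_3(u)=-u(u^2+u+1)$, have sum
$0$, but are added with incorrect signs in \cite[\S9.2]{Spi}.
\end{rem}

\end{document}
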